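\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\Lo}{\mathsf L}
\newcommand{\hi}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\kb}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Observables for which coexistence is joint measurability]{Quantum observables for which coexistence is joint measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haapasalo, Pellonp\"a\"a and Uola proved that a discrete extreme observable is jointly measurable with every observable with which it coexists. We determine how far extremality can be relaxed for finite observables in finite dimension. The property forces the observable to split into linearly independent blocks of six explicit types. Such a splitting is also sufficient, under a side condition that is automatic up to dimension four and whenever at most five effects have rank two. For a one-sided version of coexistence no side condition is needed. In particular, extremality is necessary if all effects have rank at least three, whereas every binary qubit observable has the property.
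\end{abstract}
\maketitle

\section{Introduction}

Two observables are jointly measurable if they are the marginals of a third one. They are coexistent if all their effects occur in the range of a third one, so that a single device answers every yes--no question about either of them. The notions agree when one observable is sharp or both are binary \cite{Lahti}. Reeb, Reitzner and Wolf \cite{RRW} separated them on a qutrit, Pellonp\"a\"a \cite{Pel} gave a further example, and Uola {\it et al.}\ \cite{Uola} found one on a qubit.

It is therefore natural to ask which observables $\A$ have the following property:
\begin{itemize}
\item[(P)] every observable coexistent with $\A$ is jointly measurable with $\A$.
\end{itemize}
The main theorem of Haapasalo, Pellonp\"a\"a and Uola \cite{HPU}, which extends the rank-1 case in \cite{Pel}, says that discrete extreme observables have (P). To our knowledge this is the most general published criterion, and no converse is known.

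In this paper we give a list of non-extreme observables with (P) and prove that, for finite observables in finite dimension, nothing outside the list can have it. We also use an intermediate notion, $\A$-coexistence, in which one device measures the whole of $\A$ together with all binarizations of the other observable:
\[
\text{joint measurability}\ \Longrightarrow\ \A\text{-coexistence}\ \Longrightarrow\ \text{coexistence}.
\]
The list characterizes exactly when the first implication can be reversed. It characterizes (P) as well, apart from some configurations with at least six rank-2 effects in dimension five or more, which we leave undecided.

Some of our tools have appeared before. Ranges of observables were treated as zonoids by Aubrun and Lancien \cite{AL}, and zonoids were applied to compatibility in \cite{ZZC,CZ}. The Hlawka--Popoviciu inequality underlies the example of \cite{RRW}, and Pinelis \cite{Pin} used it to compare convex orders. The rank-1 part of our list consists of totally splittable polytopes, which were classified by Herrmann and Joswig \cite{HJ}. Our contribution is the treatment of effects of arbitrary rank.

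Section 2 fixes the notation. Sufficiency is proved in Section 3 and necessity in Section 4. Section 5 states the classification and its consequences, and Section 6 concludes.

\section{Notations and definitions}

Except in Remark \ref{rem}, $\hi$ is a finite-dimensional complex Hilbert space. \emph{Lines} and \emph{planes} are its subspaces of dimension one and two. Observables are normalized positive operator valued measures. We fix a finite observable $\A=(\A_1,\dots,\A_n)$, while its partner $\B$ may have any value space. We drop zero effects of $\A$ and add up proportional ones, which affects none of the compatibility notions below. Thus \emph{no two effects of $\A$ are proportional}.

\begin{definition}[Coexistence]
$\A$ and $\B$ are \emph{coexistent} if their ranges lie in the range of one observable $\M$. We call $\B$ \emph{$\A$-coexistent} if, moreover, $\M$ can be chosen so that $\A$ is a relabeling of $\M$. We say that $\A$ has property (W) if every $\A$-coexistent observable is jointly measurable with $\A$. Clearly (P) implies (W).
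\end{definition}

\begin{definition}[Relations]
Let $S_a$ be the support of $\A_a$, let $V_a$ be the real space of selfadjoint operators supported in $S_a$, and let $K_a$ be its positive cone. For a set $J$ of outcomes put $V_J=\sum_{a\in J}V_a$ and $K_J=\sum_{a\in J}K_a$. A \emph{relation} is a tuple $D_a\in V_a$ with $\sum_aD_a=0$. A partition of the outcomes into blocks $J$ is \emph{independent} if the sum of the spaces $V_J$ is direct.
\end{definition}

The observable $\A$ is extreme if and only if its only relation is zero \cite{DLP}, that is, the partition into singletons is independent. We often use that three distinct rank-1 projections are linearly independent.

\begin{definition}[Tame observable]\label{tame}
$\A$ is \emph{tame} if it has an independent partition in which every block is of one of the following types.
\begin{itemize}
\item[(a)] A single effect, of any rank.
\item[(b)] A \emph{fan}: effects with supports $\spn\{e,f_1\},\dots,\spn\{e,f_k\}$, where $e,f_1,\dots,f_k$ are linearly independent, possibly together with an effect with support $\C e$. The fan is \emph{proper} if $k\ge2$.
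\item[(c)] Two rank-2 effects with the same support.
\item[(d)] A rank-2 effect and two rank-1 effects supported in its support.
\item[(e)] Rank-1 effects supported in one plane, with Bloch vectors on a circle.
\item[(f)] Six rank-1 effects supported in one plane, not of type (e), which form three pairs whose real linear spans share a nonzero operator.
\end{itemize}
\end{definition}

Examples of (d), (e) and (f) are unambiguous discrimination of two nonorthogonal qubit states, the BB84 observable and the six-state observable.

\begin{definition}[Range order]
A \emph{family} is a finite list of positive operators. Write $\M(g)=\sum_jg_j\M_j$ for weights $0\le g_j\le1$. For families with the same sum, $\N\prec\M$ means that every subsum of $\N$ has the form $\M(g)$. Comparing support functions, this is equivalent to
\begin{equation}\label{order}
\sum_i|\ell(\N_i)|\le\sum_j|\ell(\M_j)|\qquad\text{for every real linear functional }\ell .
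\end{equation}
A function $\f$ on a cone is \emph{antitone} if $\N\prec\M$ implies $\sum_i\f(\N_i)\ge\sum_j\f(\M_j)$ for families in that cone.
\end{definition}

By \eqref{order}, a common subfamily can be added to or cancelled from both sides of $\prec$. Linear functions and minima of two linear functions are antitone. So are positive combinations, integrals and pointwise limits of antitone functions.

A finite $\B$ is coexistent with $\A$ if and only if $\A\prec\M$ and $\B\prec\M$ for some finite observable $\M$. Indeed, a mother observable can be restricted to a finite algebra of sets. Conversely, finitely many operators $\M(g)$ become subsums once the $\M_j$ are split into suitable multiples. Likewise, $\B$ is $\A$-coexistent if and only if $\B\prec\M$ for a finite refinement $\M$ of $\A$.

It suffices to test (P) and (W) on finite $\B$. To see this, let $b$ be the density of a general $\B$ with respect to $\mu=\tr\B(\cdot)$. A joint observable of $\A$ and the restriction of $\B$ to a finite partition $\pi$ gives step functions $0\le G^\pi_a\le I$ with $\sum_aG_a^\pi=\mathbb E_\mu(b\,|\,\pi)$ and $\int G_a^\pi\,d\mu=\A_a$. A weak$^*$ cluster point of this net defines a joint observable of $\A$ and $\B$.

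For a set $J$ of outcomes and selfadjoint operators $T=(T_a)_{a\in J}$ define
\begin{equation}\label{phi}
\f_T(x)=\max\Big\{\sum_{a\in J}\tr[T_ax_a]\ :\ x_a\in K_a,\ \sum_{a\in J}x_a=x\Big\},\qquad x\in K_J .
\end{equation}
This function is positively homogeneous and superadditive. We freely apply congruences $x\mapsto CxC^*$, with the dual action on $T$.

\section{Coexistence with a tame observable}

\begin{lemma}\label{radial}
Let $p\ge0$ be a real and $b$ a complex linear functional on a cone, with $b=0$ wherever $p=0$. Then
\[
-|b|,\qquad -\frac{|b|^2}{p},\qquad -\frac{(|b|-p)_+^2}{p},\qquad \sqrt{p^2-|b|^2}
\]
are antitone. Here $0/0=0$, and the last function is considered where $|b|\le p$.
\end{lemma}

\begin{proof}
First, $|b|=\frac14\int_0^{2\pi}|\re(e^{i\theta}b)|\,d\theta$. Up to a linear term the other functions are $-pf(|b|/p)$, with $f(r)=r^2$, $(r-1)_+^2$ and $1-\sqrt{1-r^2}$. In these cases $rf'(r)=k(r^2)$, with $k(u)=2u$, $2(u-\sqrt u)_+$ and $u/\sqrt{1-u}$. Each $k$ is convex and nondecreasing and vanishes at $0$. Hence it is a positive mixture of the functions
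\[
(u-c)_+=\frac2\pi\int_c^\infty\sqrt{\frac{(u-v)_+}{v-c}}\;dv,\qquad c\ge0 .
\]
Thus $rf'(r)=\int\sqrt{(r^2-t^2)_+}\,dm(t)$ for a positive measure $m$ on $[0,\infty)$. The $r$-derivative of $\int_0^{2\pi}(r\cos\theta-t)_+d\theta$ is $\frac2r\sqrt{(r^2-t^2)_+}$, and $f(0)=0$. Therefore
\[
pf(|b|/p)=\frac12\iint\big(\re(e^{i\theta}b)-tp\big)_+\,d\theta\,dm(t),
\]
which proves the claim.
\end{proof}

\begin{lemma}\label{blocks}
If $J$ is of one of the types (a)--(f), then every $\f_T$ is antitone on $K_J$.
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to a linear function, and $p,q,b$ for the diagonal entries and the off-diagonal entry of a $2\times2$ matrix.

(a) The function $\f_T$ is linear.

(b) Let $x=\sum_ax_a$, and let $p_a,q_a,b_a$ be the entries of $x_a$ in the basis $(e,f_a)$. For a rank-1 member put $q_a=b_a=0$. The numbers $q_a$, $b_a$ and $\sum_ap_a$ are linear functions of $x$. The only remaining constraints are $p_a\ge|b_a|^2/q_a$. With $\tau_a=\langle e|T_ae\rangle$ and $\tau=\max_a\tau_a$ we get
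\[
\f_T\simeq-\sum_a(\tau-\tau_a)\,|b_a|^2/q_a .
\]

(c) Put $\Delta=T_1-T_2$. Then $\f_T(x)\simeq\tr[(x^{1/2}\Delta x^{1/2})_+]$, which is linear if $\Delta$ is semidefinite on the plane. Otherwise a congruence makes $\Delta=\mathrm{diag}(1,-1)$, and $\f_T\simeq\frac12\sqrt{(p+q)^2-4|b|^2}$.

(d) Choose basis vectors in the two rank-1 supports. Then
\[
\f_T(x)\simeq\max\{\alpha s+\beta u:\ s,u\ge0,\ x\ge\mathrm{diag}(s,u)\}
\]
for some $\alpha,\beta$. Negative coefficients can be replaced by $0$. By passing to a limit and rescaling the basis, we may assume $\alpha=\beta=1$. Minimizing $p'+q'$ subject to $0\le p'\le p$, $0\le q'\le q$ and $p'q'\ge|b|^2$ gives
\[
\f_T\simeq-2|b|-\frac{(|b|-p)_+^2}{p}-\frac{(|b|-q)_+^2}{q}.
\]
Lemma \ref{radial} now settles (b), (c) and (d).

(e) The Bloch vectors are the vertices of a convex polygon. On it, $\f_T$ is concave and piecewise affine, and it bends only along noncrossing diagonals. Hence $\f_T\simeq-\sum_k|\ell_k|$, where $\ell_k$ vanishes on the $k$th diagonal.

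(f) Let $o$ be the common operator. It is not proportional to any of the six effects. After rescaling and reordering, the effects $r_k,r_k'$ satisfy $r_k+\e r_k'=\pm o$ for $k=1,2,3$, with one fixed sign and with $\e=\operatorname{sgn}\det o$. Fix linear functionals $u_k,u_k'$ with $x=\sum_k(u_kr_k+u_k'r_k')$. The effects span four dimensions, so all expansions of $x$ have the coefficients $u_k+\lambda_k$ and $u_k'+\e\lambda_k$, where $\sum_k\lambda_k=0$. We must maximize $\sum_k\tau_k\lambda_k$ for some constants, say $\tau_1\ge\tau_2\ge\tau_3$.

For $\e=1$ the constraints are $\lambda_k\ge-\min(u_k,u_k')$, and so
\[
\f_T\simeq\sum_k(\tau_1-\tau_k)\min(u_k,u_k').
\]
For $\e=-1$ they are $-u_k\le\lambda_k\le u_k'$. The greedy choice maximizes $\lambda_1$ and $\lambda_1+\lambda_2$ simultaneously, and so
\[
\f_T\simeq(\tau_1-\tau_2)\min(u_1',u_2+u_3)+(\tau_2-\tau_3)\min(u_1'+u_2',u_3).\qedhere
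\]
\end{proof}

\begin{theorem}\label{thW}
Every tame observable has property (W).
\end{theorem}

\begin{proof}
Let $\B\prec\M$, where $\M$ refines $\A$, and let $\M^J$ be the part of $\M$ that refines the block $J$. Every subsum of $\B$ is some $\M(g)$. Its component in $V_J$ is $\M^J(g)$, by independence. Hence the components $\B_i^J$ of the $\B_i$ lie in $K_J$, and $\B^J\prec\M^J$. By Lemma \ref{blocks}, for every $T$,
\[
\sum_i\f_T(\B_i^J)\ge\sum_j\f_T(\M^J_j)\ge\sum_{a\in J}\tr[T_a\A_a].
\]
The left side is the support function of the compact convex set of tuples $(\sum_iG_{ai})_{a\in J}$ with $G_{ai}\in K_a$ and $\sum_{a\in J}G_{ai}=\B^J_i$. So this set contains $(\A_a)_{a\in J}$. The corresponding operators $G_{ai}$, collected over all blocks, form a joint observable.
\end{proof}

For the $j$th proper fan of a tame observable, let $e_j$ be its common vector and $U_j$ the span of its supports. Our side condition is that the proper fans can be numbered $1,\dots,m$ so that
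\begin{equation}\label{side}
U_j\cap\spn\{e_j,e_{j+1},\dots,e_m\}=\C e_j,\qquad j=1,\dots,m .
\end{equation}
It always holds if $m\le2$. Indeed, if both $e_2\in U_1$ and $e_1\in U_2$, then $|e_1\rangle\langle e_2|+|e_2\rangle\langle e_1|$ would belong to the spaces $V_J$ of both fans. A proper fan has at least two rank-2 effects and $\dim V_J\ge7$. So \eqref{side} holds if $\dim\hi\le4$ or if at most five effects have rank 2.

\begin{theorem}\label{thP}
Every tame observable that satisfies \eqref{side} has property (P).
\end{theorem}

\begin{proof}
Let $\A\prec\M$ and $\B\prec\M$. We may refine $\M$ so that its entries have rank 1. By Theorem \ref{thW}, it is enough to show that $\M$ refines $\A$ after its entries are split into multiples.

If $\A_a$ has rank 1, then $\A_a=\M(g)$ involves only entries proportional to $\A_a$. We can therefore split off all rank-1 effects of $\A$ from $\M$ and cancel them in \eqref{order}. We keep the names $\A$ and $\M$ for what remains. The remaining blocks are single effects, pairs (c) and proper fans.

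Write $\A_J=\sum_{a\in J}\A_a$. Let $\M^J$ consist of the entries that lie in some $K_a$ with $a\in J$. These subfamilies are disjoint by independence. Let $\M^0$ consist of the other entries.

For a single effect or a pair, $\A_J=\M(g)$ involves only $\M^J$. Hence $\M^J(1)=\A_J+s_J$ with $s_J\ge0$. In the $j$th fan write $\A_a=\M(g^a)$. An entry $x$ of $\M^J$ that is not proportional to $\kb{e_j}$ lies in exactly one $K_a$. Let $s_J$ be the sum of the operators $(1-g^a_x)x$ over these entries. Then
\[
\M^J(1)=\A_J+s_J-c_j\kb{e_j}
\]
for some real $c_j$. Since $\A$ and $\M$ have the same sum,
\begin{equation}\label{balance}
\M^0(1)+\sum_Js_J=\sum_{j=1}^mc_j\kb{e_j}.
\end{equation}

We show by induction that all $c_j\le0$. Assume this for the indices below $j$, and let $J$ be the $j$th fan. Every positive term on the left of \eqref{balance} is supported in $\spn\{e_j,\dots,e_m\}$. By \eqref{side}, it follows that $s_J=0$ and that no entry of $\M^0$ is supported in $U_j$. So an expansion $\A_J=\M(g)$ does not involve $\M^0$, and independence gives
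\[
\A_J=\M^J(g)\le\M^J(1)=\A_J-c_j\kb{e_j}.
\]
Thus $c_j\le0$.

Now all terms in \eqref{balance} vanish, so $\M^0$ is empty and $\M^J(1)=\A_J$ for all $J$. A pair is obtained as $\M^J(g)$ and $\M^J(1-g)$. In a fan, each entry not proportional to $\kb{e_j}$ is used entirely by its own effect, and the required multiples of $\kb{e_j}$ add up to the amount available. So $\M$ refines $\A$ after splitting.
\end{proof}

\begin{remark}\label{rem}
Theorem \ref{thP} also extends the result of \cite{HPU} on a separable Hilbert space. Let $(E_i)$ be discrete and extreme. Split some finite-rank effects $E_i$ into finitely many effects $E_i^{1/2}F^i_kE_i^{1/2}$, where $F^i$ is an observable on the support of $E_i$ with (P). Then the resulting observable $\A$ has (P).

Indeed, let $\M$ be a mother observable of $\A$ and $\B$. The proofs of Theorem 2 and Corollary 1 in \cite{HPU} give observables $C^i$ and $\B^i$ on the supports of the $E_i$ such that
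\[
\M=\sum_iE_i^{1/2}C^iE_i^{1/2},\qquad \B=\sum_iE_i^{1/2}\B^iE_i^{1/2},
\]
and the range of $\B^i$ lies in that of $C^i$. By extremality such expansions are unique, so the range of $F^i$ lies in that of $C^i$ too. Joint observables $G^i$ of $F^i$ and $\B^i$ then give the joint observable with parts $E_i^{1/2}G^iE_i^{1/2}$.
\end{remark}

\section{Property (W) implies tameness}

Throughout this section $\A$ has property (W). We first show that this makes many of the functions \eqref{phi} antitone.

\begin{lemma}\label{test}
Let $J$ be any set of outcomes and $T=(T_a)_{a\in J}$. Each of the following conditions implies that $\f=\f_T$ is antitone.
\begin{itemize}
\item[(i)] For every $a\in J$, all operators in $K_a$ close to $\A_a$ are sums of rank-1 operators $x$ with $\f(x)=\tr[T_ax]$.
\item[(ii)] For every $a\in J$ there are at most two other $b\in J$ with $S_a\subseteq S_b$, and $\tr[(T_a-T_b)\A_a]>0$ for these $b$.
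\end{itemize}
Under (ii), $\f$ remains antitone if in \eqref{phi} we \emph{shrink} to arbitrary subspaces any supports that are contained in no other support from $J$.
\end{lemma}

\begin{proof}
Assume (i), and suppose that $\N\prec\M$ but $\sum_i\f(\N_i)<\sum_j\f(\M_j)$. Refine $\M$ to $\M'$ by decomposing each $\M_j$ optimally in \eqref{phi}, and let $m_a$ be the sum of the parts assigned to $a$. Then $\sum_j\f(\M_j)=\sum_a\tr[T_am_a]$. Scale $\N$ and $\M$ down so that (i) applies to every $\A_a-m_a$, and collect the resulting rank-1 operators in a family $\Lo$. We get
\begin{equation}\label{strict}
\sum_{x\in\N\cup\Lo}\f(x)<\sum_{a\in J}\tr[T_a\A_a].
\end{equation}

For arbitrary $x\ge0$ put
\[
\psi(x)=\sup\{\f(x')-t\tr[x-x']:\ x'\in K_J,\ x'\le x\}.
\]
This function is homogeneous and superadditive. On $K_J$ it decreases to $\f$ as $t\to\infty$, by compactness. Fix $t$ so that \eqref{strict} holds with $\psi$ in place of $\f$.

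For $b\notin J$ and $y\in K_b$, let $\gamma_b(y)$ be the infimum of $\sum_k\psi(y_k)$ over all families with sum $y$. The function $\gamma_b$ is finite and sublinear, and $\A_b$ is interior to $K_b$ in $V_b$. So there is a $T_b$ with $\tr[T_by]\le\gamma_b(y)\le\psi(y)$ on $K_b$ and $\tr[T_b\A_b]=\gamma_b(\A_b)$. Add to $\Lo$ a nearly optimal decomposition of each such $\A_b$. Then
\[
\sum_{x\in\N\cup\Lo}\psi(x)<\sum_{a=1}^n\tr[T_a\A_a].
\]
But $\N\cup\Lo\prec\M'\cup\Lo$, and $\M'\cup\Lo$ refines $\A$. By (W), $\A$ and $\N\cup\Lo$ have a joint observable $(G_{ax})$. It satisfies $\sum_a\tr[T_aG_{ax}]\le\sum_a\psi(G_{ax})\le\psi(x)$. Summing over $x$ gives a contradiction.

Next we show that (ii) implies (i). Every complex matrix is unitarily similar to one with constant diagonal \cite{Parker}. Applied to $X+iY$, this gives constant diagonals for two selfadjoint matrices $X,Y$ at once. Let $y\in K_a$ be close to $\A_a$. Then $S_a$ has an orthonormal basis $(u_k)$ such that the operators $x_k=y^{1/2}\kb{u_k}y^{1/2}$ satisfy $\tr[(T_a-T_b)x_k]>0$ for the outcomes $b$ in (ii). After a small rotation of the basis, no $x_k$ is supported in any of the proper subspaces $S_a\cap S_c$ of $S_a$. So $\f(x_k)=\tr[T_ax_k]$, and $\sum_kx_k=y$.

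To shrink $S_c$ to the range of a projection $P$, replace $T_c$ by $T_c-t(I-P)$. This preserves (ii), and we let $t\to\infty$.
\end{proof}

For positive $x,y,z$ we have $(x+y,\,y+z,\,z+x)\prec(x,\,y,\,z,\,x+y+z)$. Hence an antitone $\f$ obeys Hlawka's inequality
\begin{equation}\label{hlawka}
\f(x+y)+\f(y+z)+\f(z+x)\ge\f(x)+\f(y)+\f(z)+\f(x+y+z).
\end{equation}
Together with superadditivity, this gives the following \emph{pair rule}:
\begin{center}
if $\f(x_k+x_l)=\f(x_k)+\f(x_l)$ for all $k\ne l$, then $\f(\sum_kx_k)=\sum_k\f(x_k)$.
\end{center}
The proof is by induction, applying \eqref{hlawka} to $x_1$, $x_2$ and the sum of the others.

A \emph{circuit} in a plane $S$ is a set of outcomes whose supports meet $S$ in distinct lines, such that the projections onto these lines are minimally linearly dependent. A circuit has four or five members and defines a relation up to a factor.

\begin{lemma}\label{span}
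For any set $J$ of outcomes, the relations within $J$ are spanned by relations with two terms and by circuits within $J$.
\end{lemma}

\begin{proof}
Call a relation planar if all its terms are supported in one plane. Suppose the planar relations do not span. Choose $T$ so that $D\mapsto\sum_a\tr[T_aD_a]$ vanishes on them but is positive on some relation $D'$.

If $x$ has rank at most 2, any two decompositions of $x$ in \eqref{phi} differ by a planar relation. So they have the same value. Thus Lemma \ref{test}(i) applies, and the pair rule applies to the rank-1 terms of the spectral decompositions of the $\A_a$, $a\in J$. It gives $\f_T(\sum_a\A_a)=\sum_a\tr[T_a\A_a]$. The decomposition $(\A_a+\e D_a')$ has a larger value, a contradiction.

Now take a relation supported in a plane $S$. If it involves an outcome $a$ with $S\subseteq S_a$, it is a sum of two-term relations involving $a$. Otherwise the supports involved meet $S$ in lines. Two-term relations then reduce it to a dependence among distinct lines, which is a combination of circuits.
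\end{proof}

\begin{lemma}\label{local}
\begin{itemize}
\item[(1)] If $a\ne b$ and $S_a\cap S_b\ne0$, then both effects have rank at most 2.
\item[(2)] All members of a circuit have rank 1.
\item[(3)] If $S_a$ and $S_b$ are planes that meet in a line $\C e$, then $S_c\cap S_a\subseteq\C e$ for every $c\ne a$.
\item[(4)] Two circuits with a common member lie in the same plane.
\end{itemize}
\end{lemma}

\begin{proof}
In (1)--(3) we violate the pair rule for a function that is antitone by Lemma \ref{test}(ii). We use throughout that the parts of a decomposition of $x$ are supported in the support of $x$.

(1) Suppose that $r=\dim S_a\ge\max(3,\dim S_b)$. Take a unit vector $u\in S_a\cap S_b$, and let $P$ be the projection onto $S_a$. Put
\[
J=\{a,b\},\qquad \Delta=\kb u-\delta(P-\kb u),\qquad T_a=-\Delta,\qquad T_b=0 .
\]
If $S_a\ne S_b$, condition (ii) holds for small $\delta>0$. If $S_a=S_b$, first make $\A_a=P$ by a congruence, and let $u$ be an eigenvector for the largest eigenvalue of $\A_b$. This eigenvalue exceeds the mean of the others. So $\tr[\Delta\A_a]<0<\tr[\Delta\A_b]$ when $\delta(r-1)$ is slightly larger than 1, and (ii) holds again.

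Choose unit vectors $w_1,w_2,w_3\in S_a$ orthogonal to $u$ with sum zero. Put $v_k=su+w_k$, where $0<s^2<\delta/4$. The matrix $\langle v_k|\Delta v_l\rangle$ has diagonal entries $s^2-\delta$ and off-diagonal entries $s^2+\delta/2$. So $\Delta$ is negative definite on the span of any two $v_k$. For the operators $x_k=\kb{v_k}$ and their pair sums it is therefore optimal to assign everything to $a$. The support of $x_1+x_2+x_3$ contains $u$, and moving $\e\kb u$ to $b$ increases the value by $\e$. This violates the pair rule.

(2) Let $J$ be a circuit in $S$, with projections $r_b$, and suppose that $a\in J$ has rank at least 2. No support in $J$ contains another. Shrink $S_b$ to $S_b\cap S$ for $b\ne a$, and shrink $S_a$ to a plane $S'$ containing $S_a\cap S$. Put $T_a=-I$ and $T_b=0$ for $b\ne a$.

Let $x,y$ be rank-1 operators whose supports span $S'$ and do not lie in $S$. The sums $x+y$, $x+r_b$ and $y+r_b$ with $b\ne a$ have only one decomposition. Also $\f(r_b+r_c)=0$ for $b,c\ne a$, because $\f\le0$. So $\f$ is additive on all pairs. In $x+y+\sum_{b\ne a}r_b$, however, the circuit relation lets us move $\e r_a$ from $a$ to the other outcomes. This increases the value.

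(3) Suppose that $c$ violates the claim. By (1), either $S_c\cap S_a$ is a line other than $\C e$, or $S_c=S_a$. Put $J=\{a,b,c\}$ and $T_a=T_b=0$.

In the first case put $T_c=I$, and shrink $S_c$ to that line if it is a plane. In the second case choose $T_c$ with $\tr[T_c\A_a]<0<\tr[T_c\A_c]$ and $\langle e|T_ce\rangle\ne0$. Exchanging $a$ with $c$ and $T_c$ with $-T_c$ if necessary, assume that $\langle e|T_ce\rangle<0$.

Let $x,x'$ be rank-1 operators whose supports span $S_b$ and differ from $\C e$. Let $y\in K_a$ have rank 1 and a support close to $\C e$ but different from it. The supports of the three pair sums meet $S_a$ only in $\C e$ or in the support of $y$. So $\f$ vanishes on $x$, $x'$, $y$ and on their pair sums. But $x+x'\ge\e\kb e$, and $y+\e\kb e$ has support $S_a$. Hence $\f(x+x'+y)>0$.

(4) By (2), circuits in distinct planes $S$ and $S'$ share at most one member. Suppose they share one. Eliminating it gives a nonzero relation among the remaining members. These admit no two-term relation, so they contain a circuit by Lemma \ref{span}. But those in $S$ are linearly independent, as are those in $S'$, and any other plane contains at most two of them.
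\end{proof}

\begin{lemma}\label{qubit}
Among the effects supported in a given plane there is
\begin{itemize}
\item[(1)] no circuit with five members;
\item[(2)] no rank-2 effect together with three rank-1 effects;
\item[(3)] no pair of rank-2 effects together with a third effect.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A rank-1 operator is not a sum of non-proportional positive operators. So such a circuit reads $r_1+r_2+r_3=r_4+r_5$, with positive multiples $r_k$ of the effects. Put $T_4=T_5=I$ and $T_1=T_2=T_3=0$. Then $\f$ vanishes on $r_1,r_2,r_3$ and on their pair sums, but not on $r_1+r_2+r_3$.

(2) After a congruence the rank-1 supports are spanned by $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(1,1)$. Put $T_a=I$ for these three outcomes and $T_a=0$ for the rank-2 outcome. The linear majorants of $\f$ are given by the matrices $Y\ge0$ with $\langle v_k|Yv_k\rangle\ge\|v_k\|^2$. Since $\f(I)=2$, the supergradients at $I$ are
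\[
Y=\begin{pmatrix}1&\beta\\ \bar\beta&1\end{pmatrix},\qquad|\beta|\le1,\quad\re\beta\ge0 .
\]
Let $\omega=e^{2\pi i/3}$, and choose off-diagonal $u_0,u_1,u_2$ with $\tr[Yu_k]=\re(\omega^k\beta)$. Their sum is zero. Apply \eqref{hlawka} to the operators $I+\e u_k$. To first order in $\e>0$ it says
\[
\sum_k\min_\beta\re(-\omega^k\beta)\ge\sum_k\min_\beta\re(\omega^k\beta).
\]
This reads $-1-\sqrt3\ge-2$, which is false.

(3) Let outcomes 1 and 2 have rank 2, and let $J=\{1,2,3\}$. We take $T_1=-\Delta$ and $T_2=\Delta$, where $\tr[\Delta\A_1]<0<\tr[\Delta\A_2]$. If $\A_3$ has rank 1, we arrange $\tr[\Delta\A_3]>0$, exchanging 1 and 2 if necessary, and put $T_3=2\Delta$. If $\A_3$ has rank 2, we choose $\Delta$ and the labels so that the ratios $\tr[\Delta\A_a]/\tr\A_a$ increase strictly. We then put $T_3=2\Delta-cI$, with $c$ strictly between the last two ratios. In both cases Lemma \ref{test}(ii) applies.

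Make $\Delta=\sigma_z$ by a congruence. Use Bloch coordinates $n=(\xi,z)\in\mathbb R^2\times\mathbb R$, so that selfadjoint operators become affine functions on the ball. Let $h$ be the restriction of $\f$ to the sphere. There is a compact cap $C\subset\{z>0\}$, a single point if $\A_3$ has rank 1, such that $h=|z|$ off $C$ and $h=T_3$ on $C$. Moreover $h>z$ somewhere on $C$. An affine function $Y$ with $Y\ge h$ on the sphere dominates $\f$, and it equals $\f$ exactly on the convex hull of the points where $Y=h$.

\emph{Vertical chords near the equator.} For $|\zeta|<1$ put
\[
Y_\zeta(\xi,z)=\frac{1-\zeta\cdot\xi}{\sqrt{1-|\zeta|^2}} .
\]
On the sphere $Y_\zeta\ge|z|$, with equality at the two points with $\xi=\zeta$. As $|\zeta|\to1$, $Y_\zeta$ tends to infinity uniformly on $C$. So for $|\zeta|$ near 1, the function $\f$ is affine on the vertical chord through $(\zeta,0)$.

\emph{An oblique chord.} For $y$ in the open lower hemisphere consider the functions $-z+\lambda(1-y\cdot n)$. Let $\lambda_2(y)$ be the least $\lambda$ for which this function is at least $z$ on the sphere. Let $\lambda_3(y)$ be the least $\lambda$ for which it is at least $h$ on $C$. Both depend continuously on $y$.

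Suppose that $y$ is the mirror image of a point of $C$ where $h>z$. Then $\lambda=\lambda_2(y)$ gives $Y_\zeta$, where $\zeta$ is the horizontal part of $y$. Hence $\lambda_3(y)>\lambda_2(y)$, and this persists on an open set of points $y$. For these $y$, the function $Y=-z+\lambda_3(y)(1-y\cdot n)$ dominates $h$. It touches $h$ exactly at $y$ and at one point $y'\in C$.

At most one of the chords $[y,y']$ is vertical. This is clear if $C$ is a point. Otherwise $Y-T_3=\lambda'(1-y'\cdot n)$ for some $\lambda'$. If $y$ and $y'$ have the same horizontal part $\zeta$, then $T_3(\xi,0)$ is a multiple of $1-\zeta\cdot\xi$. The multiple is nonzero because $T_3<0$ on the equator, so $\zeta$ is determined.

Fix a non-vertical chord $[y,y']$, and let $(\xi_0,0)$ be the point where it crosses the equatorial disc. Then $\f$ is not affine on any vertical segment centred at this point. Otherwise $\f=Y$ on that segment, which would then lie in the chord.

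\emph{The contradiction.} Choose $\rho\in(|\xi_0|,1)$ close to 1 and $0<\eta<\sqrt{1-\rho^2}$. Put
\[
E_f(\xi)=f(\xi,\eta)+f(\xi,-\eta)-2f(\xi,0),\qquad
\sigma(f)=\int_{|\xi|=\rho}E_f\,ds-\int_{|\xi|\le\rho}E_f\,d^2\xi .
\]
The continuous function $E_\f$ is nonpositive, vanishes on the circle and is negative at $\xi_0$. Thus $\sigma(\f)>0$.

The signed measure $\sigma$ annihilates affine functions. For an affine function $\ell=\alpha z+\ell_0(\xi)$ we have $E_{|\ell|}=2(\eta|\alpha|-|\ell_0|)_+$, a nonnegative function of a single linear coordinate of $\xi$. Projected onto such a coordinate, arc length on the circle has density at least 2, and area on the disc has density at most 2. So $\sigma(|\ell|)\ge0$.

Write $\sigma=\nu-\mu$ with positive measures compactly supported in the open ball, and take a fine triangulation of a neighbourhood of their supports. In each simplex, contract $\mu$ to its barycentre and spread $\nu$ onto the vertices by barycentric coordinates. By Jensen's inequality and \eqref{order}, the results are families $\N\prec\M$. By uniform continuity, $\sum_j\f(\M_j)-\sum_i\f(\N_i)$ is close to $\sigma(\f)>0$. So $\f$ is not antitone, a contradiction.
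\end{proof}

\begin{theorem}\label{thN}
Every observable with property (W) is tame.
\end{theorem}

\begin{proof}
Join two outcomes if their supports meet nontrivially or if they belong to a common circuit. By Lemma \ref{span}, the connected components form an independent partition. Let $J$ be a component with more than one member. Its effects have rank at most 2, by Lemma \ref{local}(1),(2). We need one more consequence of Lemma \ref{local}(2):
\begin{itemize}
\item[$(*)$] a member of a circuit in $S$ is supported in no plane $S_a\ne S$.
\end{itemize}
Indeed, otherwise $a$ could replace that member in the circuit.

Suppose first that two planes $S_a,S_b$ with $a,b\in J$ meet in a line $\C e$. Consider all outcomes whose support contains $e$. For each plane among these supports there is a different one. So by Lemma \ref{local}(3) these supports are distinct and meet no further support. By Lemma \ref{local}(2) and $(*)$, none of these outcomes lies in a circuit. They therefore make up $J$, and by Lemma \ref{span} all terms of relations within $J$ are multiples of $\kb e$. Write the planes as $\spn\{e,f_a\}$. If $\sum_ac_af_a\in\C e$ with some $c_a\ne0$, the operators $c_a|f_a\rangle\langle e|+\bar c_a|e\rangle\langle f_a|$ would yield a relation of another kind. Hence $J$ is a fan.

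Suppose now that no two planes from $J$ meet in a line. Then all of $J$ is supported in one plane. If $J$ has a rank-2 member $a$, this is because the outcomes supported in $S_a$ are joined to no others, by $(*)$. If it has none, it follows from Lemma \ref{local}(4). In the first case Lemma \ref{qubit}(2),(3) shows that $J$ is of type (b), (c) or (d).

In the second case all circuits have four members, by Lemma \ref{qubit}(1). Let $\Gamma$ be the circle of the Bloch sphere through one circuit, and let $V$ be the three-dimensional span of its effects. If all of $J$ is on $\Gamma$, we have type (e). A single effect off $\Gamma$ would lie in no circuit, contrary to connectedness. So let $p,q$ be two effects off $\Gamma$, and let $o$ span $V\cap\spn\{p,q\}$.

Any three effects on $\Gamma$, together with $p$ and $q$, contain a circuit, and it must include both $p$ and $q$. So among any three effects on $\Gamma$ there is a pair whose span contains $o$. Such pairs are disjoint, since any three effects are independent. This is possible only if $\Gamma$ carries exactly four effects, which form two such pairs.

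Rescale these four by real factors so that $r_1+r_2+r_3+r_4=0$. Then $o$ is proportional to one of the independent operators $r_1+r_2$, $r_1+r_3$, $r_2+r_3$. If there were a third effect $p'$ off $\Gamma$, the three pairs from $\{p,q,p'\}$ would give non-proportional operators $o$, hence all three of these. But they would lie in the two-dimensional space $V\cap\spn\{p,q,p'\}$. So $J$ is of type (f).
\end{proof}

\section{Extreme, qubit and binary observables}

Theorems \ref{thW}, \ref{thP} and \ref{thN} combine into our main result.

\begin{theorem}\label{main}
Let $\A$ be a finite observable on a finite-dimensional Hilbert space, with no two effects proportional.
\begin{itemize}
\item[(1)] $\A$ has (W) if and only if it is tame.
\item[(2)] If $\A$ has (P), it is tame. If it is tame and satisfies \eqref{side}, it has (P).
\item[(3)] If $\dim\hi\le4$, or if at most five effects have rank 2, then $\A$ has (P) if and only if it is tame.
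\end{itemize}
\end{theorem}

The first consequence is a converse of the theorem of \cite{HPU}.

\begin{corollary}
If all effects of $\A$ have rank at least 3, then $\A$ has (P) if and only if it is extreme. For effects of any rank, $\A$ is extreme if and only if the observable $\A\otimes I$ on $\hi\otimes\C^2$ has (P).
\end{corollary}

\begin{proof}
Blocks other than (a) contain no effect of rank at least 3, which gives the first claim. The effects $\A_a\otimes I$ have even rank, and two rank-2 effects among them have supports that meet only in $0$. So $\A\otimes I$ is tame only if all its blocks are single effects, that is, only if it is extreme. Finally, the spaces $V_a$ are independent if and only if their tensor products with the selfadjoint $2\times2$ matrices are.
\end{proof}

\begin{corollary}
A finite qubit observable without proportional effects has (P) if and only if one of the following holds:
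\begin{itemize}
\item[(i)] it has at most two outcomes;
\item[(ii)] it has three outcomes, and at least two of its effects have rank 1;
\item[(iii)] all effects have rank 1, and all but at most one of their Bloch vectors lie on a circle;
\item[(iv)] it is of type (f).
\end{itemize}
\end{corollary}

\begin{proof}
The selfadjoint operators form a space of dimension four. A block that contains a rank-2 effect, or is of type (f), spans this space and is then the only block. A block (e) with at least three effects spans three dimensions, which leaves room for at most one further effect. If all blocks are independent sets of rank-1 effects, there are at most four effects and (iii) holds. Conversely, each of (i)--(iv) describes a tame observable.
\end{proof}

\begin{corollary}
On a qubit, every binary observable has (P). In finite dimension $d\ge3$, the observable $(E,I-E)$ has (P) if and only if $E$ is a projection, $E$ is a multiple of $I$, or $d=3$ and $E$ has eigenvalues $0,t,1$ with $0<t<1$.
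\end{corollary}

\begin{proof}
Let $d\ge3$, and let $E$ not be a multiple of $I$. Two single blocks mean that the supports of $E$ and $I-E$ meet only in $0$, so that $E$ is a projection. The only block with two effects whose supports span at least three dimensions is a fan of two planes. This is the last case.
\end{proof}

In particular, a coexistent qubit pair that is not jointly measurable needs at least three outcomes on each side. The qutrit example of \cite{RRW}, in which one observable is binary, has no qubit analogue. The qubit example of \cite{Uola} consists of three rank-2 effects on one side and a five-member circuit on the other, which are two of the configurations excluded by Lemma \ref{qubit}.

\section{Conclusions}

For finite observables in finite dimension, the extremality assumption in \cite{HPU} can be weakened only through effects of rank 1 and 2. The linear relations that remain possible are those of fans and of four kinds of configurations in a qubit subspace. Any other relation yields a coexistent observable that is not jointly measurable with the given one. If a qubit ancilla is allowed, no relation survives, and property (P) characterizes extremality.

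The classification is complete for $\A$-coexistence. For ordinary coexistence one case remains. We have not decided which tame observables with three or more proper fans have (P) when \eqref{side} fails. By Theorem \ref{thW}, a failure of (P) there would require a rank-1 mother observable of which $\A$ is not a post-processing.

\end{document}
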